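\documentclass[11pt,a4paper,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KTh}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KKban}{\mathrm{KK}^{\mathrm{ban}}}
\newcommand{\kkban}{\mathrm{kk}^{\mathrm{ban}}}
\newcommand{\Cred}{\mathrm{C}^*_r}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Banach $KK$-Theory of C$^*$-Algebras:\\ The comparison map is neither injective nor surjective}
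\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that Lafforgue's bivariant $\KTh$-theory for Banach algebras does not restrict to Kasparov's theory on separable C$^*$-algebras: the natural map $\KK(D,\C)\to\KKban(D,\C)$ can have uncountable kernel and uncountable cokernel. The new classes are given by Fredholm modules on reflexive Banach spaces whose index maps cannot be realised on Hilbert space. They come from a dilation theorem for almost tempered representations of the free group. The same theorem exhibits a non-invertible extension of Haagerup-Thorbj{\o}rnsen type as a Toeplitz extension on a reflexive Banach space.

\medskip

\noindent AMS 2020 {\it Mathematics subject classification:} Primary 19K35; Secondary 19K33, 46H15, 46L80
\end{abstract}

\noindent In \cite{Laf}, Vincent Lafforgue introduced groups $\KKban(D,B)$ for Banach algebras $D$ and $B$ by allowing Banach modules in place of the Hilbert modules in Kasparov's cycles. If $D$ and $B$ are C$^*$-algebras, then both theories are defined, and forgetting the Hilbert structure gives a natural comparison map
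$$
\iota\colon \KK(D,B)\to\KKban(D,B).
$$
It is bijective for $D=\C$, where both sides are $\KTh_0(B)$. A basic question is whether it is always bijective, so that Lafforgue's theory would be an extension of Kasparov's. For $B=\C$ this asks whether every Fredholm module over a C$^*$-algebra on a Banach space can be deformed to one on a Hilbert space, and whether Banach space homotopies can be replaced with Hilbert space homotopies. The corresponding question for $E$-theory was answered negatively by Skandalis \cite{Ska}. For $\KKban$, to our knowledge, neither injectivity nor surjectivity has been decided.

The well-known examples of Banach cycles do not settle the matter. Lafforgue's homotopies between $\gamma$ and $1$ descend to unconditional completions of the group algebra, but there is no evident descent to the reduced group C$^*$-algebra, see \cite{LafICM}, Sections~1.5 and~1.6. What is needed are representations that are contractive for a C$^*$-norm and yet behave differently from representations on Hilbert space.

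We construct such representations for the reduced C$^*$-algebra of the free group $G$ on two generators. Suppose that a unitary representation of $G$ on $H$ is bounded by twice the reduced norm on all elements of $\C G$ supported in a large finite set. We put a new norm on $\ell^2(G,H)$ for which $\Cred(G)$ acts contractively and for which $H$ is an almost equivariant retract, with universal bounds. For the representations to which we apply this, a spectral gap rules out any such retraction on a Hilbert space. This leads to the following results.

\begin{theorem}[The comparison map]\label{Thm:Main}
There is a separable C$^*$-algebra $D$ such that the kernel of
$$
\iota\colon\KK(D,\C)\to\KKban(D,\C)
$$
contains a copy of $\prod_{\N}\Z/\bigoplus_{\N}\Z$ and the cokernel maps onto $\prod_{\N}\Z/\bigoplus_{\N}\Z$.
\end{theorem}

The failure of surjectivity is visible in the pairing with $\KTh$-theory:

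\begin{theorem}[Index maps]\label{Thm:Index}
There is a separable unital C$^*$-algebra $A$ such that $\KTh_0(A)$ is free abelian on a countably infinite basis and the following hold.
\begin{enumerate}
\item A homomorphism $\KTh_0(A)\to\Z$ is the index map of an element of $\KK(A,\C)$ if and only if it vanishes on all but finitely many basis elements.
\item Every homomorphism $\KTh_0(A)\to\Z$ is the index map of a $\KKban$-cycle on a separable reflexive Banach space.
\end{enumerate}
\end{theorem}

The algebra $A$ is an extension of $\Cred(G)$ of the kind used by Haagerup and Thorbj{\o}rnsen \cite{HT} to show that $\mathrm{Ext}(\Cred(G))$ is not a group. It determines a homomorphism $\tau$ from $\Cred(G)$ to the Calkin algebra of a Hilbert space $V$ that has no completely positive lift. So $\tau$ is not a compression of a $*$-representation. It is, however, a compression of a Banach space representation:

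\begin{theorem}[A Banach space dilation]\label{Thm:Toeplitz}
There are a contractive representation of $\Cred(G)$ on a separable reflexive Banach space $X$ and bounded operators $v\colon V\to X$ and $w\colon X\to V$ with $wv=1$ such that, for all $x\in\Cred(G)$, the commutator $[x,vw]$ is compact and $wxv$ is a lift of $\tau(x)$.
\end{theorem}

Several ingredients come from earlier work. The use of a spectral gap in Section~\ref{Sec:Hilbert} is in the spirit of Wassermann \cite{Was}. A failure of the universal coefficient theorem in $\KTh$-homology, as in the first part of Theorem~\ref{Thm:Index}, has recently been obtained from property (T) in \cite{Calkin}, Theorem~4.1. Closest to Section~\ref{Sec:Banach} is Manuilov's proof \cite{Man} that the Haagerup-Thorbj{\o}rnsen extension is semi-invertible. It also combines strongly convergent representations with a homotopy of representations of $G$, and it produces \emph{asymptotic} representations on Hilbert space. Passing to functions on the group in order to gain equivariance is a familiar device, see \cite{Mey} for C$^*$-algebras and \cite{ParII}, Section~1.2, for Banach algebras. The new step is the choice of norm in Proposition~\ref{Prop:Dilation}, which yields genuine representations.

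\section{Preliminaries}

An operator between Banach spaces is called \emph{compact} in this article if it is a norm limit of operators of finite rank. All direct sums of Banach spaces are $\ell^2$-sums.

\subsection{Banach cycles}

Let $D$ be a C$^*$-algebra. A cycle $(E,T)$ for $\KKban(D,\C)$ consists of a graded Banach space $E=E_0\oplus E_1$, a contractive representation of $D$ on $E$ by even operators, and a bounded odd operator $T$ such that $[a,T]$ and $a(T^2-1)$ are compact for all $a\in D$. The group $\KKban(D,\C)$ consists of the homotopy classes of cycles, a homotopy being a cycle with coefficients in $\C[0,1]$. This is the definition of \cite{LafICM}, Section~1.3. In \cite{Laf}, Banach spaces are replaced with pairs of Banach spaces in duality. Our arguments apply to that version as well if one reads $E$ as the pair $(E^*,E)$.

The group $\KKban(D,\C)$ is contravariant in $D$, and $\iota$ is natural. Homotopic homomorphisms $D'\to D$ induce the same map, because $E[0,1]$ with the constant operator $T$ is a homotopy between the two pull-backs of $(E,T)$. Every class has an \emph{index map} $\KTh_0(D)\to\Z$, which depends additively on the class. It sends a projection $q\in D$ to the Fredholm index of $qTq\colon qE_0\to qE_1$. On the image of $\iota$ this is the usual index pairing.

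\begin{lemma}\label{Lem:CompactAction}
Let $(E,T)$ be a cycle such that $E=W\oplus Y$ as a graded $D$-module, where $D$ acts on $W$ by compact operators and on $Y$ by zero. Then $(E,T)$ is homotopic to $(W,0)$.
\end{lemma}
\begin{proof}
Since $D$ acts on $E$ by compact operators, $(E,tT)_{t\in[0,1]}$ is a homotopy from $(E,0)$ to $(E,T)$. The module $\{f\in E[0,1]: f(1)\in W\}$ with the zero operator is a homotopy from $(E,0)$ to $(W,0)$.
\end{proof}

\subsection{The free group}

From now on, $G$ is the free group on $s_1,s_2$, with neutral element $e$, generating set $S=\{s_1^{\pm1},s_2^{\pm1}\}$ and word length $|\cdot|$. Let $\lambda$ be the left regular representation and put $\norm{x}_r:=\norm{\lambda(x)}$ for $x=\sum x_g\,g\in\C G$. A unitary representation is \emph{tempered} if it extends to $\Cred(G)$. By Fell's absorption principle, the tensor product of a tempered representation with any unitary representation is tempered. By Kesten's formula, the element
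$$
\mu:=\tfrac14\sum_{s\in S}s \qquad\text{satisfies}\qquad \norm{\mu}_r=\tfrac{\sqrt3}{2}<\tfrac9{10}.
$$
For a function $\chi$ on $G$, let $\norm{\chi}_M$ be the norm of the multiplier $\sum x_g\,g\mapsto\sum\chi(g)x_g\,g$ with respect to $\norm{\cdot}_r$. It does not change if $\chi$ is translated on the left or on the right. By Fell's principle, a coefficient $g\mapsto\langle\sigma(g)\xi,\eta\rangle$ of a unitary representation has multiplier norm at most $\norm\xi\norm\eta$.

\begin{lemma}\label{Lem:Multiplier}
For every $\delta>0$ there is a finitely supported function $\varphi$ on $G$ with $\varphi(e)=1$ and $\norm{\varphi}_M\le2$ such that
$$
\norm{\varphi(s\,\cdot)-\varphi}_M\le\delta\quad\text{and}\quad\norm{\varphi(\cdot\,s)-\varphi}_M\le\delta\qquad\text{for all } s\in S.
$$
\end{lemma}
\begin{proof}
Haagerup \cite{Haa} showed that $\psi(g):=r^{|g|}$ is positive definite for $0<r<1$, and that $\norm{\chi}_M\le2\sup_g(1+|g|)^2|\chi(g)|$ for every function $\chi$. Write $\psi(g)=\langle\sigma(g)\xi,\xi\rangle$ with a unit vector $\xi$. Then $\norm{\psi}_M\le1$ and $\norm{\sigma(s)\xi-\xi}^2=2-2r$ for $s\in S$. So $\psi(s\,\cdot)-\psi$ and $\psi(\cdot\,s)-\psi$ have multiplier norm at most $\sqrt{2-2r}$. Fix $r$ such that this is less than $\delta$. By Haagerup's inequality, the restrictions of $\psi$ to large balls converge to $\psi$ in $\norm{\cdot}_M$, and we take $\varphi$ to be one of them.
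\end{proof}

The following path goes back to Pimsner and Voiculescu \cite{PV} and Cuntz \cite{Cun}.

\begin{lemma}\label{Lem:Path}
There are unitary representations $\rho_t$ of $G$ on $\ell^2(G)$, for $t\in[0,1]$, with the following properties.
\begin{enumerate}
\item For $s\in S$, the operator $\rho_t(s)-\rho_{t'}(s)$ has finite rank and norm at most $\pi|t-t'|$.
\item We have $\rho_0=\lambda$. The representation $\rho_1$ fixes $\delta_e$ and is equivalent to $\lambda\oplus\lambda$ on $\delta_e^\perp$.
\item Each $\rho_t(G)$ generates an exact C$^*$-algebra.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q_k$ be the orthogonal projection onto $\C(\delta_e-\delta_{s_k})$ and define $\rho_t(s_k):=\exp(\mathrm{i}\pi tQ_k)\lambda(s_k)$ for $k=1,2$. The first property and $\rho_0=\lambda$ are clear.

The operator $\rho_1(s_k)$ fixes $\delta_e$, sends $\delta_{s_k^{-1}}$ to $\delta_{s_k}$, and sends every other $\delta_g$ to $\delta_{s_kg}$. In the last case, $g$ and $s_kg$ end in the same letter. So for $l=1,2$, the set $G_l$ of reduced words ending in $s_l^{\pm1}$ is invariant. The map $G_l\to G$ that sends $g$ to $g$ if $g$ ends in $s_l$, and to $gs_l$ otherwise, is a bijection that carries this action to left translation. This shows the second property.

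Finally, $\rho_t(G)$ lies in the uniform Roe algebra $\ell^\infty(G)\rtimes_rG$, which is nuclear for the free group, see \cite{BO}, Section~5.1.
\end{proof}

\subsection{The algebra $A$}

If $V$ and $H$ carry unitary representations of $G$ and $V$ is finite-dimensional, we give $\Hom(V,H)$ the Hilbert-Schmidt norm and the unitary action $g\cdot\xi:=g\xi g^{-1}$.

\begin{proposition}\label{Prop:Sequence}
There are finite-dimensional unitary representations $(\pi_n,V_n)_{n\in\N}$ of $G$ such that:
\begin{enumerate}
\item[(a)] $\lim_n\norm{\pi_n(x)}=\norm{x}_r$ for all $x\in\C G$;
\item[(b)] $\limsup_n\norm{(\pi_n\otimes\rho)(x)}\le\norm{x}_r$ for all $x\in\C G$ and all unitary representations $\rho$ that generate an exact C$^*$-algebra;
\item[(c)] $\mu$ has norm at most $9/10$ on the trace zero elements of $\Hom(V_n,V_n)$, and on $\Hom(V_n,V_m)$ whenever $m\ne n$.
\end{enumerate}
\end{proposition}
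\begin{proof}
Send $s_1,s_2$ to independent Haar distributed unitary $N\times N$-matrices. Collins and Male \cite{CM}, building on \cite{HT}, proved that (a) holds almost surely as $N\to\infty$. Hastings \cite{Has} proved that the norm of $\mu$ on the trace zero matrices tends to $\sqrt3/2$ in probability. So, almost surely, this norm is at most $9/10$ for infinitely many $N$. We obtain a sequence satisfying (a) and the first half of (c).

Property (b) follows from (a). Let $I$ be the $c_0$-sum of the algebras $\End(V_n)$, and let $A\subseteq\prod_n\End(V_n)$ be the C$^*$-algebra generated by $I$ and the unitaries $u_g:=(\pi_n(g))_n$. By (a), we have $A/I\cong\Cred(G)$. If $B:=\mathrm{C}^*(\rho(G))$ is exact, then $(A\otimes B)/(I\otimes B)\cong\Cred(G)\otimes B$ for the minimal tensor product. Computing the norm of $\sum x_gu_g\otimes\rho(g)$ on both sides gives
$$
\limsup_n\norm{(\pi_n\otimes\rho)(x)}=\norm{(\lambda\otimes\rho)(x)}\le\norm{x}_r.
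$$

For fixed $n$, (b) applied to $\rho=\overline{\pi}_n$ shows that $\mu$ has norm at most $9/10$ on $\Hom(V_n,V_m)$ for all large $m$. After passing to a subsequence, this holds for all $m>n$. Taking adjoints of operators gives the case $m<n$.
\end{proof}

We fix such a sequence and define $I$, $A$ and $u_g$ for it as in the proof. Thus we have an extension
$$
0\longrightarrow I\stackrel{j}{\longrightarrow}A\longrightarrow\Cred(G)\longrightarrow0.
$$
We regard every $\Cred(G)$-module as an $A$-module, and we let $A$ act on $V_n$ through its $n$th coordinate. The action of $A$ on $V:=\bigoplus_nV_n$ induces the homomorphism $\tau$ of Theorem~\ref{Thm:Toeplitz}.

Let $P_n$ be the unit of $\End(V_n)\subseteq I$ and let $q_n\le P_n$ be a projection of rank one. By \cite{PV}, we have $\KTh_0(\Cred(G))=\Z[1]$, and $\KTh_1(\Cred(G))$ is generated by $[\lambda(s_1)]$ and $[\lambda(s_2)]$. These two unitaries lift to unitaries in $A$, and $\KTh_1(I)=0$. So the six-term sequence shows that
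$$
\KTh_0(A)\ \text{ is free abelian with basis }\ [1],[q_1],[q_2],\dots
$$

\section{Cycles on Hilbert spaces}\label{Sec:Hilbert}

\begin{theorem}\label{Thm:Hilbert}
A homomorphism $\KTh_0(A)\to\Z$ is the index map of an element of $\KK(A,\C)$ if and only if it vanishes on $[q_n]$ for all large $n$.
\end{theorem}
\begin{proof}
The cycle $(V_n,0)$, in even degree, has index $1$ on $q_n$ and index $0$ on $q_m$ for $m\neq n$. By Lemma~\ref{Lem:Path}, the orthogonal projection from $(\ell^2(G),\lambda)$ onto $(\delta_e^\perp,\rho_1)$ defines a Kasparov cycle $y_0$ over $\Cred(G)$, and hence over $A$. It has index $1$ on $[1]$ and index $0$ on all $q_n$. This shows that the condition is sufficient.

Conversely, an element of $\KK(A,\C)$ is given by unital $*$-representations of $A$ on Hilbert spaces $H_0$ and $H_1$ and an operator $U\colon H_0\to H_1$ such that $[a,U]$, $1-U^*U$ and $1-UU^*$ are compact for all $a\in A$. Let $\delta_n$ be the maximum of $\norm{KP_n}$, where $K$ runs through the compact operators
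$$
1-U^*U,\qquad 1-UU^*,\qquad [u_s,U],\qquad [u_s,U^*]\qquad(s\in S).
$$
The $P_n$ are pairwise orthogonal, so $\delta_n\to0$.

For $k=0,1$ we can write $H_k=\bigoplus_m(V_m\otimes q_mH_k)\oplus H_k^\infty$, where $I$ acts by zero on $H_k^\infty$. In particular, $H_k^\infty$ is tempered. Fix $n$. Then
$$
\Hom(V_n,H_k)=\bigoplus_m\big(\Hom(V_n,V_m)\otimes q_mH_k\big)\ \oplus\ \Hom(V_n,H_k^\infty).
$$
Let $\Pi_k$ be the orthogonal projection onto the subspace $N_k:=\C1_{V_n}\otimes q_nH_k$, which consists of $G$-invariant vectors. On $N_k^\perp$, the element $\mu$ has norm at most $9/10$. This follows from Proposition~\ref{Prop:Sequence}(c) and, for the last summand, from Fell's principle. Hence
\begin{equation}\label{Eq:Gap}
\norm{\zeta-\Pi_k\zeta}\le10\norm{\zeta-\mu\cdot\zeta}\qquad\text{for all }\zeta\in\Hom(V_n,H_k).
\end{equation}

Let $\xi\in N_0$ be a unit vector. Since $\xi=P_n\xi$ and $\xi$ is invariant, we have $\norm{U\xi}^2\ge1-\delta_n$ and
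$$
\norm{s\cdot(U\xi)-U\xi}=\norm{[u_s,U]P_n\,\xi\,\pi_n(s)^{-1}}\le\delta_n\qquad(s\in S).
$$
By (\ref{Eq:Gap}), it follows that $\norm{\Pi_1U\xi}^2\ge1-\delta_n-100\delta_n^2$. The same estimate holds for the adjoint $\Pi_0U^*\colon N_1\to N_0$. So $\Pi_1U\colon N_0\to N_1$ is invertible if $n$ is large.

Choose an orthonormal basis of $V_n$ whose first vector spans $q_nV_n$, and write $P_nUP_n$ as a matrix of operators $U_{ab}\colon q_nH_0\to q_nH_1$. This matrix commutes with $\End(V_n)$ up to compact operators, so all the differences $U_{aa}-U_{11}$ are compact. Under the identifications $N_k\cong q_nH_k$, the operator $\Pi_1U$ is the mean of the $U_{aa}$. It is thus a compact perturbation of $U_{11}=q_nUq_n$, and so $q_nUq_n$ has index zero for large $n$.
\end{proof}

\section{Dilations of almost tempered representations}

\subsection{The dilation}

\begin{definition}
A \emph{tempered module} is a Banach space that is isomorphic to a separable Hilbert space and carries a unital contractive representation of $\Cred(G)$.
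\end{definition}

No bound on the distance to a Hilbert space is assumed. Note that $G$ acts isometrically on a tempered module.

\begin{definition}
Let $R\colon E\to E'$ be a bounded operator between Banach spaces with isometric $G$-actions. Its \emph{defect} is
$$
\partial(R):=\max_{s\in S}\norm{sR-Rs}.
$$
We say that $R$ has \emph{finite rank defect} if $sR-Rs$ has finite rank for all $s\in S$.
\end{definition}

Sums and products of operators with finite rank defect have finite rank defect, and
\begin{equation}\label{Eq:Leibniz}
\partial(RR')\le\partial(R)\norm{R'}+\norm{R}\partial(R').
\end{equation}

For each $0<\varepsilon\le1$, fix a function $\varphi_\varepsilon$ as in Lemma~\ref{Lem:Multiplier} with $\delta=\varepsilon^2$. Let $F_\varepsilon\subseteq G$ be a finite set that contains the supports of $\varphi_\varepsilon$, $\varphi_\varepsilon(s\,\cdot)$ and $\varphi_\varepsilon(\cdot\,s)$ for all $s\in S$.

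\begin{definition}
A unitary representation $\theta$ of $G$ on a separable Hilbert space is \emph{$\varepsilon$-tempered} if $\norm{\theta(x)}\le2\norm{x}_r$ for all $x\in\C G$ supported in $F_\varepsilon$.
\end{definition}

\begin{lemma}\label{Lem:AlmostTempered}
Let $0<\varepsilon\le1$ and $t\in[0,1]$. Then $\pi_n$ and $\pi_n\otimes\rho_t$ are $\varepsilon$-tempered for all large $n$.
\end{lemma}
\begin{proof}
The elements $x$ supported in $F_\varepsilon$ with $\norm{x}_r=1$ form a compact set. The functions $x\mapsto\norm{\pi_n(x)}$ and $x\mapsto\norm{(\pi_n\otimes\rho_t)(x)}$ on this set are $1$-Lipschitz for the $\ell^1$-norm. By Proposition~\ref{Prop:Sequence} and Lemma~\ref{Lem:Path}, their pointwise upper limits are at most $1$. So they are eventually bounded by $2$.
\end{proof}

\begin{proposition}\label{Prop:Dilation}
Let $(\theta,H)$ be $\varepsilon$-tempered. Then there are a tempered module $X$ and operators $v\colon H\to X$ and $w\colon X\to H$ such that
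$$
wv=1,\qquad\norm{v}\le4,\qquad\norm{w}\le1,\qquad\partial(v)\le4\varepsilon,\qquad\partial(w)\le\varepsilon.
$$
\end{proposition}
\begin{proof}
Write $\varphi=\varphi_\varepsilon$. As a vector space, $X$ is $\ell^2(G,H)$ with the action $(hf)(g):=f(gh)$. This is a multiple of the regular representation, so $\norm{yf}_2\le\norm{y}_r\norm{f}_2$ for $y\in\C G$.

Extend $f\in X$ linearly to $\C G$ by $f(x):=\sum x_gf(g)$ and put
$$
N(f):=\sup\{\norm{f(x)}:\ x\in\C G,\ \norm{x}_r\le1\}.
$$
We have $N(f)\le\norm{f}_2$ because $\norm{x}_2\le\norm{x}_r$. From $(yf)(x)=f(xy)$ we get $N(yf)\le\norm{y}_rN(f)$. For $s\in S$ define
$$
(\nabla_sf)(g):=f(sg)-\theta(s)f(g).
$$
The operator $\nabla_s$ commutes with the action of $G$, and $N(\nabla_sf)\le2N(f)$. Now set
\begin{equation}\label{Eq:Norm}
\norm{f}_X:=\max\Big\{N(f),\ \ \varepsilon^{-1}\max_{s\in S}N(\nabla_sf),\ \ \varepsilon\norm{\varphi}_2^{-1}\norm{f}_2\Big\}.
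\end{equation}
This norm is equivalent to $\norm{\cdot}_2$. Replacing $f$ with $yf$ multiplies each of the three terms by at most $\norm{y}_r$. So $X$ is a tempered module.

Define $wf:=f(e)$. Then $\norm{wf}\le N(f)$, so $\norm{w}\le1$. Moreover,
$$
\norm{w(sf)-\theta(s)wf}=\norm{(\nabla_sf)(e)}\le N(\nabla_sf)\le\varepsilon\norm{f}_X.
$$

For a function $\chi$ supported in $F_\varepsilon$ and $\xi\in H$, put $f_{\chi,\xi}(g):=\chi(g)\theta(g)\xi$. Then $f_{\chi,\xi}(x)=\theta\big(\sum\chi(g)x_g\,g\big)\xi$. As $\theta$ is $\varepsilon$-tempered, this gives
\begin{equation}\label{Eq:N}
N(f_{\chi,\xi})\le2\norm{\chi}_M\norm{\xi}.
\end{equation}
We also have $\norm{f_{\chi,\xi}}_2=\norm{\chi}_2\norm{\xi}$. Define $v\xi:=f_{\varphi,\xi}$. Then $wv=1$ since $\varphi(e)=1$, and
$$
\nabla_s(v\xi)=\theta(s)\circ f_{\varphi(s\,\cdot)-\varphi,\ \xi},\qquad s(v\xi)-v(\theta(s)\xi)=f_{\varphi(\cdot\,s)-\varphi,\ \theta(s)\xi}.
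$$
Let $\norm{\xi}=1$. By (\ref{Eq:N}) and the first identity, the three terms in (\ref{Eq:Norm}) for $f=v\xi$ are at most $4$, $2\varepsilon$ and $\varepsilon$. By (\ref{Eq:N}), the second identity and $N(\nabla_{s'}f)\le2N(f)$, the three terms for $f=s(v\xi)-v(\theta(s)\xi)$ are at most $2\varepsilon^2$, $4\varepsilon$ and $2\varepsilon$. Hence $\norm{v}\le4$ and $\partial(v)\le4\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Toeplitz}]
By Lemma~\ref{Lem:AlmostTempered}, there are $n_0$ and a sequence $\varepsilon_n\to0$ such that $\pi_n$ is $\varepsilon_n$-tempered for $n\ge n_0$. For these $n$, take $X_n$, $v_n$, $w_n$ from Proposition~\ref{Prop:Dilation}. For $n<n_0$, let $X_n$ be the Hilbert space $\ell^2(G,V_n)$ with the regular representation, let $w_n$ be evaluation at $e$, and put $v_n:=w_n^*$. Let $X$, $v$ and $w$ be the direct sums. Then $X$ is separable and reflexive, and $wv=1$.

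The operators $v_n$ and $w_n$ have finite rank, and their defects tend to zero. So $av-va$ and $wa-aw$ are compact for $a=u_s$, $s\in S$. They are also compact for $a\in I$, because $I$ acts compactly on $V$ and by zero on $X$. Hence they are compact for all $a\in A$, and both assertions follow.
\end{proof}

\subsection{Defects of finite rank}

If $H$ is infinite-dimensional, then Proposition~\ref{Prop:Dilation} gives commutators that are small but need not be compact. This can be corrected when $\theta$ is a finite rank perturbation of a tempered representation.

\begin{proposition}\label{Prop:FiniteRank}
Let $(\theta,H)$ be $\varepsilon$-tempered. Suppose that there is a tempered unitary representation $\theta'$ on $H$ such that $\theta(s)-\theta'(s)$ has finite rank for all $s\in S$. Then there are a tempered module $Z$ and operators $J\colon H\to Z$ and $R\colon Z\to H$ with finite rank defect such that
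$$
RJ=1,\qquad\norm{J}\le4,\qquad\norm{R}\le1,\qquad\partial(J)\le9\varepsilon,\qquad\partial(R)\le3\varepsilon.
$$
\end{proposition}
\begin{proof}
Write $H'$ for the space $H$ with the action $\theta'$. By \cite{Arv}, the compact operators on $H$ have an approximate unit of positive finite rank contractions that asymptotically commutes with $\theta(G)$. For a member $h$ of it, put $c:=h^{1/2}$ and $c':=(1-h)^{1/2}$. Then $c$ and $1-c'$ have finite rank. Along the approximate unit, $[\theta(s),c]$ and $[\theta(s),c']$ tend to zero in norm, and so do $c'K$ and $Kc'$ for every compact $K$. We can therefore choose $h$ such that the three operators
$$
c\colon H\to H,\qquad c'\colon H\to H',\qquad c'\colon H'\to H
$$
have defect at most $\varepsilon$. All three have finite rank defect.

Take $X$, $v$, $w$ from Proposition~\ref{Prop:Dilation} and define
$$
Z:=X\oplus H',\qquad J\xi:=(vc\xi,\ c'\xi),\qquad R(f,\eta):=cwf+c'\eta.
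$$
From $c^2+c'^2=1$ we get $RJ=1$, $\norm{J}\le4$ and $\norm{R}\le1$. The operators $vc$ and $cw$ have finite rank, so $J$ and $R$ have finite rank defect. By (\ref{Eq:Leibniz}), we have $\partial(vc)\le8\varepsilon$ and $\partial(cw)\le2\varepsilon$, which gives the remaining estimates.
\end{proof}

\section{Cycles on Banach spaces}\label{Sec:Banach}

For a sequence $d=(d_n)$ of integers, let $W_d$ be the graded Hilbert space $\bigoplus_nV_n^{\oplus|d_n|}$, where the $n$th summand is even if $d_n\ge0$ and odd otherwise. The algebra $A$ acts on $W_d$, and $I$ acts by compact operators.

\begin{theorem}\label{Thm:Banach}
For every $d\in\prod_\N\Z$ there is a class $z_d\in\KKban(A,\C)$, represented on a separable reflexive Banach space, such that
$$
j^*(z_d)=\iota[W_d,0]\ \in\ \KKban(I,\C).
$$
In particular, the index map of $z_d$ sends $[q_n]$ to $d_n$ for all $n$.
\end{theorem}

The cycles $(V_n,0)$ cannot simply be added up, since $A$ does not act compactly on their sum. We first replace each of them with a cycle whose operator is invertible and almost equivariant.

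\begin{lemma}\label{Lem:Block}
Let $0<\varepsilon\le1$. For all large $n$ there are tempered modules $Y_0$, $Y_1$ and an invertible operator
$$
U\colon V_n\oplus Y_0\to Y_1
$$
such that $U$ and $U^{-1}$ have finite rank defect, norm at most $9$, and defect at most $46\varepsilon$.
\end{lemma}
\begin{proof}
Fix an integer $m\ge\pi/\varepsilon$. For $k=0,\dots,m$, let $L_k$ be the Hilbert space $V_n\otimes\ell^2(G)$ with the representation $\pi_n\otimes\rho_{k/m}$. By Lemma~\ref{Lem:Path} and Fell's principle, $L_0$ is tempered and $L_m=V_n\oplus L'$ with $L'$ tempered. Put
$$
H:=L_1\oplus\dots\oplus L_{m-1}.
$$
The identity maps $L_k\to L_{k-1}$ combine to a unitary operator
$$
\Sigma\colon H\oplus L_m\to L_0\oplus H.
$$
It has finite rank defect, and $\partial(\Sigma)=\partial(\Sigma^{-1})\le\pi/m\le\varepsilon$.

Since $m$ does not depend on $n$, Lemma~\ref{Lem:AlmostTempered} shows that $H$ is $\varepsilon$-tempered for all large $n$. On the generators, $H$ is a finite rank perturbation of the tempered representation $L_0^{\oplus(m-1)}$. So Proposition~\ref{Prop:FiniteRank} provides $Z$, $J$ and $R$. Put
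$$
E_0:=Z\oplus L_m\qquad\text{and}\qquad E_1:=L_0\oplus Z.
$$
Then $E_0=V_n\oplus Y_0$ and $E_1=Y_1$ for the tempered modules $Y_0:=Z\oplus L'$ and $Y_1:=L_0\oplus Z$.

The space $Z$ is the direct sum of $JH$ and $\ker R$, and the extra summand $\ker R$ occurs in both $E_0$ and $E_1$. We extend $\Sigma$ by the identity on it. Explicitly, put $J_0:=J\oplus1$, $R_0:=R\oplus1$, $J_1:=1\oplus J$ and $R_1:=1\oplus R$, and define $K\colon E_0\to E_1$ and $K'\colon E_1\to E_0$ by
$$
K(z,l):=(0,\ z-JRz),\qquad K'(l,z):=(z-JRz,\ 0).
$$
Set
$$
U:=J_1\Sigma R_0+K,\qquad U':=J_0\Sigma^{-1}R_1+K'.
$$
From $RJ=1$ we get $R_1J_1=1$, $R_1K=0$, $K'J_1=0$ and $K'K=1-J_0R_0$. Hence $U'U=1$, and $UU'=1$ by symmetry.

All the operators involved have finite rank defect. We have $\norm{U}\le4+5=9$, and (\ref{Eq:Leibniz}) gives
$$
\partial(J_1\Sigma R_0)\le9\varepsilon+4\varepsilon+12\varepsilon=25\varepsilon,\qquad\partial(K)=\partial(JR)\le9\varepsilon+12\varepsilon=21\varepsilon.
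$$
The same estimates hold for $U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Banach}]
By Lemma~\ref{Lem:Block}, applied with $\varepsilon$ tending to zero sufficiently slowly, there are $n_0$ and operators $U_n\colon V_n\oplus Y_0^n\to Y_1^n$ for $n\ge n_0$, as in the lemma, such that $\partial(U_n^{\pm1})\to0$. For $n\ge n_0$ put
$$
E^n:=(V_n\oplus Y_0^n)\oplus Y_1^n,\qquad T_n:=\begin{pmatrix}0&U_n^{-1}\\U_n&0\end{pmatrix},
$$
where $Y_1^n$ is the odd part. For $n<n_0$ put $E^n:=V_n$, in even degree, and $T_n:=0$.

Let $(E,T)$ be the direct sum over $n$ of $|d_n|$ copies of $(E^n,T_n)$, with the grading reversed if $d_n<0$. As an $\ell^2$-sum of countably many separable reflexive spaces, $E$ is separable and reflexive. The algebra $A$ acts contractively on $E$, we have $\norm{T}\le9$, and $T^2-1$ has finite rank.

By construction, $E=W_d\oplus Y$, where $I$ acts by zero on $Y$. So $I$ acts on $E$ by compact operators. For $s\in S$, the commutator $[u_s,T]$ is a direct sum of finite rank operators. Their norms tend to zero, because each $n$ contributes only finitely many summands. So $[u_s,T]$ is compact. The elements $a\in A$ for which $[a,T]$ is compact form a closed subalgebra that contains $I$ and all $u_s$, and which is therefore equal to $A$.

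Hence $(E,T)$ is a cycle. Let $z_d$ be its class. Lemma~\ref{Lem:CompactAction} shows that $j^*(z_d)=\iota[W_d,0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Index}]
The first part is Theorem~\ref{Thm:Hilbert}. Given $\phi\colon\KTh_0(A)\to\Z$, put $d_n:=\phi([q_n])$. The index map of $z_d$ agrees with $\phi$ on all $[q_n]$. Adding a suitable multiple of the cycle $y_0$ from the proof of Theorem~\ref{Thm:Hilbert} makes it agree with $\phi$ on $[1]$ as well.
\end{proof}

\section{The comparison map}

Write $\Lambda:=\prod_\N\Z/\bigoplus_\N\Z$.

\subsection{The cokernel}

\begin{proposition}\label{Prop:Cokernel}
The cokernel of $\iota\colon\KK(A,\C)\to\KKban(A,\C)$ maps onto $\Lambda$.
\end{proposition}
\begin{proof}
Evaluating index maps on the classes $[q_n]$ defines a homomorphism $\KKban(A,\C)\to\prod_\N\Z$. It is surjective by Theorem~\ref{Thm:Banach}, and it maps the image of $\iota$ into $\bigoplus_\N\Z$ by Theorem~\ref{Thm:Hilbert}.
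\end{proof}

\subsection{The kernel}

Consider the mapping cone of $j$,
$$
C:=\{f\in A[0,1]:\ f(0)\in I,\ f(1)=0\},
$$
together with the evaluation $\ev_0\colon C\to I$.

\begin{proposition}\label{Prop:Kernel}
The kernel of $\iota\colon\KK(C,\C)\to\KKban(C,\C)$ contains a copy of $\Lambda$.
\end{proposition}
\begin{proof}
The Puppe sequence of a $*$-homomorphism between separable C$^*$-algebras is exact in Kasparov's theory, with no lifting hypothesis; see \cite{CS} or \cite{Bla}, Theorem~19.4.3. So
$$
\KK(A,\C)\stackrel{j^*}{\longrightarrow}\KK(I,\C)\stackrel{\ev_0^*}{\longrightarrow}\KK(C,\C)
$$
is exact. Since $\KK(\cdot,\C)$ takes countable $c_0$-sums to products (\cite{Bla}, Theorem~19.7.1), the map $d\mapsto[W_d,0]$ is an isomorphism from $\prod_\N\Z$ onto $\KK(I,\C)$. By Theorem~\ref{Thm:Hilbert}, the image of $j^*$ corresponds to $\bigoplus_\N\Z$. So the image of $\ev_0^*$ is isomorphic to $\Lambda$.

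The evaluations $\ev_t\colon C\to A$ form a homotopy from $j\circ\ev_0$ to zero. By Theorem~\ref{Thm:Banach} and the naturality of $\iota$, we get
$$
\iota\big(\ev_0^*[W_d,0]\big)=\ev_0^*\big(j^*(z_d)\big)=(j\circ\ev_0)^*(z_d)=0
$$
for every $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $D:=A\oplus C$. Both $A$ and $C$ are retracts of $D$. By naturality, the cokernel of $\iota$ for $A$ is a direct summand of the cokernel for $D$, and the kernel of $\iota$ for $C$ is a direct summand of the kernel for $D$. Now apply Propositions~\ref{Prop:Cokernel} and~\ref{Prop:Kernel}.
\end{proof}

\begin{remark}
Paravicini \cite{ParI} has constructed a bivariant theory $\kkban$ that has a product, together with a natural transformation $\KKban\to\kkban$ which is injective on $\KKban(\C,\C)=\Z$. The composite $\KK(D,\C)\to\kkban(D,\C)$ is not injective, by Theorem~\ref{Thm:Main}. It is not surjective either. Indeed, pulling back along the homomorphisms $\C\to A$, $1\mapsto q_n$, shows that two classes in $\KKban(A,\C)$ with the same image in $\kkban(A,\C)$ have the same index on every $q_n$. So the proof of Proposition~\ref{Prop:Cokernel} still applies.
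\end{remark}

\begin{remark}
The algebra $A$ is not exact, by the argument in \cite{HT}, Section~8, and we do not know whether $\iota$ is bijective when the first variable is nuclear. Nor do we know whether the classes $z_d$ can be represented on uniformly convex spaces: each summand of our cycles is isomorphic to a Hilbert space, but the norms (\ref{Eq:Norm}) give no uniform control of convexity.
\end{remark}

\end{document}
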